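# On the relative holonomicity of arithmetic $\mathcal D$-modules associated with overconvergent $F$-isocrystals on smooth families

Claude

*Autonomous unpublished manuscript*

**Résumé.** Soit $\mathcal X\to\mathcal S$ un morphisme lisse de schémas formels lisses. Un $F$-$\mathcal D^\dagger$-module surholonome sur $\mathcal X$ est cohérent sur les opérateurs différentiels relatifs si et seulement s'il est universellement localement acyclique, et il est alors relativement holonome. C'est toujours le cas au-dessus d'un ouvert dense de $\mathcal S$. Pour un $F$-isocristal surconvergent sur une famille de courbes à bord étale, cela équivaut à la constance du conducteur de Swan.

**Abstract.** Let $\mathcal X\to\mathcal S$ be a smooth morphism of smooth formal schemes. An overholonomic $F$-$\mathcal D^\dagger$-module on $\mathcal X$ is coherent over the relative differential operators if and only if it is universally locally acyclic, and it is then relatively holonomic. This always holds over a dense open subset of $\mathcal S$. For an overconvergent $F$-isocrystal on a family of curves with étale boundary, it is equivalent to the constancy of the Swan conductor.

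## Introduction

Caro [Ca1], and by another method Noot-Huyghe and Trihan [NT], proved that an overconvergent $F$-isocrystal on a smooth curve defines a holonomic arithmetic $\mathcal D$-module. Caro and Tsuzuki [CT] obtained overholonomicity in every dimension, and Caro [Ca4] deduced Berthelot's stability conjectures in the projective case. The theory has recently been carried over to Laurent series fields by Caro [Ca5] and Liu [Li].

Now let the variety move in a smooth family $f:\mathcal X\to\mathcal S$ of relative dimension $n$. The theorem of [CT] gives finiteness on each fibre separately, and finiteness over all differential operators of the total space. It does not say whether the operators along the fibres suffice. We determine exactly when they do.

Call a module $\mathcal M$ *relatively holonomic* if it is coherent over $\mathcal D^\dagger_{\mathcal X/\mathcal S,\mathbf Q}$, flat over $\mathcal O_{\mathcal S,\mathbf Q}$, and
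$$\mathcal Ext^j_{\mathcal D^\dagger_{\mathcal X/\mathcal S,\mathbf Q}}(\mathcal M,\mathcal D^\dagger_{\mathcal X/\mathcal S,\mathbf Q})=0\qquad(j\ne n).$$
When $\mathcal S$ is a point, this is Virrion's characterization of holonomicity [Vi]. In general it provides, locally, a single finite presentation that specializes to every fibre.

**Theorem I.** *For an overholonomic $F$-$\mathcal D^\dagger_{\mathcal X,\mathbf Q}$-module $\mathcal M$, the following are equivalent:*

1. *$\mathcal M$ is relatively holonomic;*
2. *$\mathcal M$ is coherent over $\mathcal D^\dagger_{\mathcal X/\mathcal S,\mathbf Q}$;*
3. *$\mathcal M$ is universally locally acyclic over $\mathcal S$ (Definition 1.4.1).*

**Theorem II.** *Every overholonomic $F$-$\mathcal D^\dagger_{\mathcal X,\mathbf Q}$-module is relatively holonomic over a dense open subset of $\mathcal S$. This applies in particular to the module associated with an $F$-isocrystal overconvergent along any divisor of the special fibre of $\mathcal X$.*

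Neither theorem assumes properness or restricts the dimensions. For families of curves the criterion becomes explicit.

**Theorem III.** *Let $f$ be a smooth projective family of geometrically connected curves, with special fibre $X\to S$. Let $Z\subset X$ be a divisor finite over $S$, and let $E$ be an $F$-isocrystal on $U=X\setminus Z$ overconvergent along $Z$, with associated module $\mathcal M$.*

1. *$\mathcal M$ is relatively holonomic if and only if $f_+\mathcal M$ has $\mathcal O_{\mathcal S,\mathbf Q}$-coherent cohomology.*
2. *Suppose that $Z$ is étale over $S$ and that $E$ comes from an overconvergent $F$-isocrystal on $U$. Then $\mathcal M$ is relatively holonomic if and only if the total Swan conductor of $E|_{U_s}$ is locally constant in $s$.*

The main theorem of [NT] is the case where $\mathcal S$ is a point. We use the absolute theory of [CT] as an input. The passage from (1) to (2) in Theorem III rests on Lazda's $p$-adic Deligne–Laumon theorem [La].

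Theorem I has a model in characteristic zero, where local acyclicity of $\mathcal D$-modules is a compactness condition [Ra, Appendix B]. The use of an evaluation pairing follows the description of local acyclicity as dualizability by Lu–Zheng [LZ] and Hansen–Scholze [HS]. Here the tensor products are completed and the operators have infinite order, so dualizability does not formally give finite presentation. We show that local acyclicity makes the identity of $\mathcal M$ factor through a fixed level in the directions of the base. Raising the level in those directions is a compact operator, and an argument in the style of Cartan–Serre and Kiehl [Ki] gives coherence. The same bound on the level gives the converse.

Theorem II is the counterpart of Deligne's generic local acyclicity [De]. Its proof follows the plan of [NT] and [CT]: first unipotent isocrystals, then descent along an alteration.

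## 1. Notation and generalities

### 1.1. Notation and reminders

Let $\mathcal V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with perfect residue field and fraction field $K$. Fix a lift to $\mathcal V$ of a power of Frobenius. Formal schemes are smooth and quasi-projective over $\mathcal V$; the second condition is harmless, since Theorems I and II are local. Roman letters denote special fibres. Throughout, $f:\mathcal X\to\mathcal S$ is smooth of relative dimension $n$, and $e=\dim S$.

Write $\mathcal D_{\mathcal X}$ and $\mathcal D_{\mathcal X/\mathcal S}$ for $\mathcal D^\dagger_{\mathcal X,\mathbf Q}$ and $\mathcal D^\dagger_{\mathcal X/\mathcal S,\mathbf Q}$. Both are coherent and satisfy theorems A and B on affines [Be1, §3]. The first has finite homological dimension [Be2, 4.4].

An object of $D^b_{\rm coh}(\mathcal D_{\mathcal X})$ is *relatively coherent* if its cohomology sheaves are coherent over $\mathcal D_{\mathcal X/\mathcal S}$. This property is local, and is stable under cones and direct summands.

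By an *$F$-complex* or *$F$-module* we mean an overholonomic one with a Frobenius structure. Groups of morphisms ignore Frobenius. We use the following facts ([Ca3], [CT], [AC, §1]).

**(a)** $F$-complexes are stable under cohomology sheaves, the dual $\mathbb D$, extraordinary inverse images, tensor products, $\mathbf R\Gamma^\dagger_T$, $({}^\dagger T)$ and projective direct images. Base change, the projection formula and relative duality hold. The dual of an $F$-module is a module.

**(b)** (Berthelot–Kashiwara.) For a closed immersion $i$ of smooth formal schemes, $i_+$ is an equivalence onto the coherent complexes supported on the image, with inverse $i^!$.

**(c)** The module associated with an $F$-isocrystal overconvergent along a divisor is an $F$-module. Conversely, let $W$ be a component of the support of an $F$-module $\mathcal M$. There is a divisor $T$, containing the other components but not $W$, such that $W\setminus T$ is smooth and $\mathcal M({}^\dagger T)$ is associated with an $F$-isocrystal on $W\setminus T$ overconvergent along $T$. In particular, an $F$-complex whose fibres at all closed points vanish is zero.

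We write $g^*$ for $g^!$ shifted so as to preserve structure sheaves. Given $\mathcal S'\to\mathcal S$, put $\mathcal X'=\mathcal X\times_{\mathcal S}\mathcal S'$, with projections $g'$ to $\mathcal X$ and $f'$ to $\mathcal S'$. For $\mathcal M$ on $\mathcal X$ and $\mathcal N$ on $\mathcal S'$, put
$$\mathcal M_{\mathcal S'}=g'^*\mathcal M,\qquad \mathcal M\boxtimes_{\mathcal S}\mathcal N=g'^*\mathcal M\otimes^{\mathbf L\dagger}_{\mathcal O}f'^*\mathcal N .$$

For a closed subset $T$, put $\Lambda_T=\mathbb D\circ\mathbf R\Gamma^\dagger_T\circ\mathbb D$. The morphism $\mathcal N\to\Lambda_T\mathcal N$ is universal among morphisms to coherent complexes supported in $T$. Thus $\Lambda_T\mathcal N=0$ exactly when all such morphisms vanish. If $T$ is the image of $i$ as in (b), then $\Lambda_T=i_+i^+$, where $i^+=\mathbb D i^!\mathbb D$.

### 1.2. Descriptions in local coordinates

Suppose that $\mathcal S$ and $\mathcal X$ are affine, with coordinates $t=(t_1,\dots,t_e)$ and $(t,x)$ respectively. Put $A=\Gamma(\mathcal S,\mathcal O_{\mathcal S,\mathbf Q})$ and
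$$D^m=\Gamma(\mathcal X,\widehat{\mathcal D}^{(m)}_{\mathcal X,\mathbf Q}),\qquad R^m=\Gamma(\mathcal X,\widehat{\mathcal D}^{(m)}_{\mathcal X/\mathcal S,\mathbf Q}),\qquad D_S^m=\Gamma(\mathcal S,\widehat{\mathcal D}^{(m)}_{\mathcal S,\mathbf Q}).$$
These are noetherian Banach algebras, and $A$ is central in $R^m$. The superscript $\infty$ denotes the inductive limit over $m$.

For $k\in\mathbf N^e$ write $\partial^{[k]}=\partial_t^k/k!$ and $\partial^{\langle k\rangle_m}=\lfloor k/p^m\rfloor!\,\partial^{[k]}$. Then
$$D^m=\widehat{\bigoplus}_k R^m\partial^{\langle k\rangle_m}=\widehat{\bigoplus}_k\partial^{\langle k\rangle_m}R^m. \tag{1}$$
Hence $D^\infty$ is flat over $R^\infty$. Its elements are the sums $\sum a_k\partial^{[k]}$ whose coefficients lie in a single $R^m$ and satisfy $|a_k|\le C\eta^{|k|}$ for some $\eta<1$.

For a Banach $D^m$-module $W$, give $W\widehat\otimes_AD^m_S$ the tensor product structure. There is an isomorphism
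$$D^m\widehat\otimes_{R^m}W\xrightarrow{\ \sim\ }W\widehat\otimes_AD^m_S,\qquad d\otimes w\mapsto d\,(w\otimes1). \tag{2}$$
Indeed, both sides are $\widehat\bigoplus_kW$, and the Leibniz formula shows that the map is unitriangular with integral coefficients.

### 1.3. A criterion for relative coherence

Let $B=(B^m)$ be an inductive sequence of Banach $K$-algebras. A Banach $B^m$-module is *projective* if it is a direct summand of some $c_0(I,B^m)$. Maps from such a module lift along continuous surjections.

A *system* $C$ over $B$ consists of complexes $C^m$ of Banach $B^m$-modules, for $m$ large and in a fixed finite range of degrees, together with continuous $B^m$-linear chain maps $C^m\to C^{m+1}$. It is *projective* if all its terms are projective. It is *finite* if $C^m=B^m\otimes_{B^l}C^l$ for a complex $C^l$ of finite projective modules.

A *weak equivalence* is a compatible family of continuous linear chain maps that induces a quasi-isomorphism on the algebraic limits $C^\infty$. Define a category $\mathsf K(B)$ of systems by
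$$\operatorname{Hom}_{\mathsf K(B)}(C,C')=\varprojlim_m\varinjlim_{m'}\,[C^m,C'^{\,m'}],$$
where brackets denote continuous $B^m$-linear chain maps modulo continuous linear homotopies. Its morphisms induce $B^\infty$-linear maps on the cohomology of the limits.

**Lemma 1.3.1.**

1. *If $C^\infty$ is acyclic, then for each $m$ there are $m'$ and $c$ such that every cycle $z$ of $C^m$ has a primitive of norm at most $c|z|$ in $C^{m'}$.*
2. *If $P$ is a bounded complex of projective Banach $B^m$-modules, then $C\mapsto\varinjlim_{m'}[P,C^{m'}]$ takes weak equivalences to isomorphisms. Hence a weak equivalence of projective systems is invertible in $\mathsf K(B)$.*
3. *If $P$ is a projective system and $P^\infty$ is perfect, then $P$ is isomorphic in $\mathsf K(B)$ to a finite system, and for every $C$*
$$\operatorname{Hom}_{\mathsf K(B)}(P,C)=\operatorname{Hom}_{D(B^\infty)}(P^\infty,C^\infty).$$

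*Proof.* (1) Let $Z$ be the Banach module of cycles of $C^m$. Let $Y_{m'}\subset Z\times C^{m'}$ be the closed submodule of pairs $(z,y)$ such that $z$ maps to $dy$. The images of the $Y_{m'}$ cover $Z$. By Baire's theorem and the open mapping theorem, some $Y_{m'}\to Z$ is surjective and open.

(2) Taking a cone, it suffices to show that a map $P\to C^{m'}$ becomes null-homotopic when $C^\infty$ is acyclic. Construct the homotopy from the top degree downwards, lifting at each step along a surjection $Y\to Z$ as above. There are finitely many steps. The last assertion follows by Yoneda's lemma.

(3) A finite projective resolution of $P^\infty$, with its augmentation, is defined at some level. This gives a weak equivalence from a finite system to $P$, which is invertible by (2). For a finite system the formula is immediate. ∎

Keep the situation of 1.2. A system *represents* a complex of sheaves if its limit computes the global sections. Every $\mathcal M\in D^b_{\rm coh}(\mathcal D_{\mathcal X})$ is represented by a finite system $P$ over $D$. By (1), $P$ is projective over $R$.

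Let $\mathcal S'\to\mathcal S$ be given, with $\mathcal S'$ affine with coordinates, and use primes for the rings attached to $\mathcal X'/\mathcal S'$. Let $G$ be a finite system representing $\mathcal N$ on $\mathcal S'$. By the construction of the operations [Be3, §4], $A'\widehat\otimes_AP$ represents $\mathcal M_{\mathcal S'}$, and $P\widehat\otimes_AG$ represents $\mathcal M\boxtimes_{\mathcal S}\mathcal N$. The first system is projective over $R'$. By (2), the second is therefore projective over $D'$. For $F$-complexes its limit is perfect, so Lemma 1.3.1(3) applies to it.

For a fixed level $l$, consider the system over $R$
$$L_l=(R^m\widehat\otimes_{R^l}P^l)_m,\qquad\text{with its natural map }\alpha:L_l\to P.$$
In $L_l$ the level grows along the fibres but stays equal to $l$ along the base.

**Proposition 1.3.2.** *The following are equivalent:*

1. *$\mathcal M$ is relatively coherent;*
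2. *the modules $H^j(P^\infty)$ are finitely presented over $R^\infty$;*
3. *$P$ is isomorphic in $\mathsf K(R)$ to a finite system over $R$;*
4. *for some $l$, the morphism $\alpha:L_l\to P$ has a section in $\mathsf K(R)$.*

*Proof.* Theorem A gives (1)⇒(2). Under (2), $P^\infty$ is a bounded complex of flat modules with coherent cohomology over the coherent ring $R^\infty$. It is therefore perfect, and (3) follows from Lemma 1.3.1. Any morphism from a finite system over $R$ to $P$ factors through some $L_l$, so (3)⇒(4).

Assume (4). Represent the section on $P^{l+1}$ by $s:P^{l+1}\to L_l^m$, with $m$ so large that $\alpha s$ is homotopic to the transition map. Let $v$ be the $R^m$-linear endomorphism of $L_l^m$ extending
$$P^l\longrightarrow P^{l+1}\xrightarrow{\ s\ }L_l^m.$$
Then $\alpha(1-v)$ is null-homotopic. Let $C$ be the system obtained from the cone of $1-v$ by completed extension of scalars. The morphism $\alpha$ factors through $C$, so $P$ is a retract of $C$ in $\mathsf K(R)$.

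We have
$$\partial^{\langle k\rangle_l}=\frac{\lfloor k/p^l\rfloor!}{\lfloor k/p^{l+1}\rfloor!}\,\partial^{\langle k\rangle_{l+1}},$$
and the coefficient tends to $0$ as $|k|\to\infty$. By (1), on each term $L$ of $L^m_l$ the map $v$ is thus a norm limit of maps factoring through finite free $R^m$-modules.

Write $v=w+ab$, with $|w|<1$, $b:L\to(R^m)^r$ and $a:(R^m)^r\to L$. Put $a'=(1-w)^{-1}a$, so that $1-v=(1-w)(1-a'b)$. The maps $b$ and $a'$ are inverse homotopy equivalences between
$$[\,L\xrightarrow{1-a'b}L\,]\qquad\text{and}\qquad[\,(R^m)^r\xrightarrow{1-ba'}(R^m)^r\,].$$
Filtering $L_l^m$ by degree, we see that $C$ is a finite iterated extension of systems homotopy equivalent to finite ones. Hence $H^j(C^\infty)$ is finitely presented, and so is its direct summand $H^j(P^\infty)$.

For an affine open $\mathcal U\subset\mathcal X$, apply $R^m_{\mathcal U}\widehat\otimes_{R^m}-$ at every level. This takes $P$ to a system $P_{\mathcal U}$ representing $\mathcal M|_{\mathcal U}$, and preserves all the homotopies above. By the filtration and the flatness of $R^\infty\to R^\infty_{\mathcal U}$, the map $R^\infty_{\mathcal U}\otimes H^j(C^\infty)\to H^j(C^\infty_{\mathcal U})$ is bijective. The same then holds for the retract $P$, which proves (1). ∎

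**Corollary 1.3.3.** *Relative coherence of an $F$-complex is preserved by every base change $\mathcal S'\to\mathcal S$, and descends along finite flat surjective ones.*

*Proof.* Condition (3) is preserved by $A'\widehat\otimes_A-$. By Lemma 1.3.1(2), $A'\widehat\otimes_AP$ is isomorphic in $\mathsf K(R')$ to any finite system over $D'$ representing $\mathcal M_{\mathcal S'}$. This proves the first assertion. If $A'$ is finite and faithfully flat over $A$, no completion is needed, and condition (2) descends. ∎

### 1.4. Local acyclicity and some compatibilities

**Definition 1.4.1.** An $F$-complex $\mathcal M$ on $\mathcal X$ is *universally locally acyclic* (ULA) over $\mathcal S$ if, for every $\mathcal S'\to\mathcal S$, every closed $T\subset S'$ and every $F$-complex $\mathcal N$ on $\mathcal S'$,
$$\Lambda_T\mathcal N=0\quad\Longrightarrow\quad\Lambda_{f'^{-1}(T)}(\mathcal M\boxtimes_{\mathcal S}\mathcal N)=0 .$$

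In other words, $\mathcal M\boxtimes_{\mathcal S}-$ commutes with extension by zero. This is the dual form of the usual base change property of locally acyclic complexes [De, Appendice]. The condition is local on $\mathcal X$ and on $\mathcal S$.

Following Braverman–Gaitsgory, Xu and Zhu [XZ, 2.8] define universal local acyclicity by the invertibility of canonical maps $\mathbb D(\mathbb D\mathcal M\boxtimes_{\mathcal S}\mathbb D\mathcal N)\to\mathcal M\boxtimes_{\mathcal S}\mathcal N$. Their condition implies ours, since $\mathbf R\Gamma^\dagger_T$ commutes with $\boxtimes_{\mathcal S}$.

**Lemma 1.4.2.**

1. *Direct image by a projective morphism of smooth $\mathcal S$-schemes preserves ULA complexes.*
2. *Suppose that $f$ is projective, that $\mathcal M$ is ULA outside a closed subset finite over $S$, and that $f_+\mathcal M$ is ULA over $\mathcal S$. Then $\mathcal M$ is ULA.*

*Proof.* Projective direct images commute with $-\boxtimes_{\mathcal S}\mathcal N$ and with $\Lambda$, by 1.1(a). This gives (1).

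For (2) we use a familiar argument from [De], which also appears in [NT]. If $\Lambda_T\mathcal N=0$, the complex $\mathcal C=\Lambda_{f'^{-1}(T)}(\mathcal M\boxtimes_{\mathcal S}\mathcal N)$ has support finite over $S'$, and $f'_+\mathcal C=0$. By base change and 1.1(b), the extraordinary fibre of $f'_+\mathcal C$ at a closed point is the sum of those of $\mathcal C$ at the points above it. Hence $\mathcal C=0$ by 1.1(c). ∎

## 2. Relative holonomicity of locally acyclic modules

The statements of this section are local, so we work in the situation of 1.2.

Using transposition in the second factor, we regard modules on $\mathcal S\times\mathcal X$ as $(D_S,D)$-bimodules, and modules on $\mathcal X\times\mathcal X$ as $(D,D)$-bimodules. The bimodule $D$ represents the direct image of $\mathcal O_{\mathcal X,\mathbf Q}$ by the diagonal.

On a bimodule of either kind, put $u_j(w)=t_jw-wt_j$. For a system $C$ of such bimodules, let $C^\flat$ be the Koszul complex of $u_1,\dots,u_e$ on $C$, in Koszul degrees $0,\dots,e$. Let $\varepsilon:C^\flat\to C$ be the projection to Koszul degree $0$. The complex $C^\flat$ retains the right action of $R$ and the left action of $A$, respectively of $R$.

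Let $i:\mathcal X\to\mathcal S\times\mathcal X$ be the graph of $f$. Its image is open and closed in the zero locus of the $u_j$.

**Lemma 2.1.**

1. *The inclusion $R\to D^\flat$ is a weak equivalence.*
2. *Let $G$ be a finite system representing a complex supported on the graph. Then*
$$\mu:G^\flat\widehat\otimes_RD\to G,\qquad g\otimes d\mapsto\varepsilon(g)d,$$
*is a weak equivalence.*

*Proof.* (1) On the series $\sum a_k\partial^{[k]}$ of 1.2, $u_j$ is, up to sign, the shift lowering $k_j$ by one. The opposite shift preserves $D^\infty$. So the Koszul complex is a resolution of $R^\infty$.

(2) By formula (1) and Lemma 1.3.1(1), the functor $G\mapsto G^\flat\widehat\otimes_RD$ preserves weak equivalences. By 1.1(b), the complexes in question form the thick subcategory generated by $i_+\mathcal D_{\mathcal X}$. It therefore suffices to treat the system $\delta$ of finite level direct images of the $D^m$.

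Use coordinates $(u,t',x)$, where $t'$ is $t$ on the second factor and $u=t-t'$. Then
$$\delta^m=\widehat{\bigoplus}_k\partial_u^{\langle k\rangle_m}\delta_0^m,$$
where $\delta_0^m\simeq D^m$ is the common kernel of the $u_j$. As in (1), $\delta_0\to\delta^\flat$ is a weak equivalence.

Right multiplication by $\partial_{t_j}$ acts on $\delta$ as $\partial_{u_j}-\tau_j$, where $\tau_j$ is the derivation in $t'_j$ with $u$ fixed. The level $m$ divided powers of the $\tau_j$ preserve the standard lattice of $\delta_0^m$. Thus
$$\delta_0^m\widehat\otimes_{R^m}D^m=\widehat{\bigoplus}_k\delta_0^m\,\partial^{\langle k\rangle_m}\longrightarrow\delta^m$$
is unitriangular with integral coefficients, and hence bijective. ∎

**Theorem 2.2.** *A ULA $F$-complex $\mathcal M$ is relatively coherent. If it is a module, it is relatively holonomic.*

*Proof.* Let $P$ be a finite system representing $\mathcal M$. Then $Q=\operatorname{Hom}_D(P,D)$ represents $\mathbb D\mathcal M[-n-e]$.

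*Step 1: factoring the evaluation map.* Take $\mathcal S'=\mathcal S\times\mathcal X$, mapped to $\mathcal S$ by the first projection, so that $\mathcal X'=\mathcal X\times\mathcal X$. Let $T\subset S'$ be the graph. Put
$$\mathcal N_1=\mathrm{pr}_2^*\,\mathbb D\mathcal M[-n-e],\qquad \mathcal N_2=\Lambda_T\mathcal N_1\simeq i_+\mathbb D\mathcal M[-n].$$
The fibre $\mathcal N$ of $\mathcal N_1\to\mathcal N_2$ is the $F$-complex $\mathbb D\big((\mathbb D\mathcal N_1)({}^\dagger T)\big)$, and $\Lambda_T\mathcal N=0$.

Represent $\mathcal N_1\to\mathcal N_2$ by a map $\gamma:G_1\to G$ of finite systems, with a weak equivalence $G_1\to A\widehat\otimes_KQ$. Evaluation gives a map of bimodules
$$\mathrm{ev}:P\widehat\otimes_AG_1\to P\widehat\otimes_KQ\to D.$$
The diagonal lies in $f'^{-1}(T)$. Since $\mathcal M$ is ULA, there is no nonzero morphism from $\mathcal M\boxtimes_{\mathcal S}\mathcal N$ to a shift of the module represented by $D$. By Lemma 1.3.1(3), we obtain a factorization in $\mathsf K(D\widehat\otimes_KD^{\rm op})$:
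$$\mathrm{ev}=\mathrm{ev}'\circ(1\otimes\gamma),\qquad\mathrm{ev}':P\widehat\otimes_AG\to D.$$

*Step 2: a pairing with values in $R$.* The system $(P\widehat\otimes_AG)^\flat=P\widehat\otimes_AG^\flat$ is projective over $R\widehat\otimes_KR^{\rm op}$, by formulas (1) and (2). By Lemmas 2.1(1) and 1.3.1(2), the morphism $\mathrm{ev}'^{\,\flat}$ lifts to
$$\beta:P\widehat\otimes_AG^\flat\to R$$
in $\mathsf K(R\widehat\otimes_KR^{\rm op})$. Its composite with the inclusion $R\subset D$ is $\mathrm{ev}'\circ(1\otimes\varepsilon)$.

*Step 3: factoring the identity.* Let $H$ be a system over $A$ and $c$ a cycle of degree $0$ of $H^\infty$. Then $y\mapsto y\otimes c$ defines a morphism $P\to P\widehat\otimes_AH$ in $\mathsf K(R)$, which depends only on the class of $c$.

The identity of $P$ is a cycle of $Q\otimes_DP$. Lift the class of $1\otimes\mathrm{id}$ to $G_1\otimes_DP$, and let $c$ be its image in $G\otimes_DP$. By the dual basis formula and Step 1, the composite
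$$P\xrightarrow{\ -\otimes c\ }(P\widehat\otimes_AG)\otimes_DP\xrightarrow{\ \mathrm{ev}'\otimes1\ }P$$
is the identity in $\mathsf K(R)$.

Tensor the weak equivalence $\mu$ of Lemma 2.1(2) with the finite system $P$. We find that the class of $c$ comes from a cycle
$$\tilde c\in(G^\flat)^l\,\widehat\otimes_{R^l}P^l$$
at some level $l$. By Step 2, the identity of $P$ is then the composite
$$P\xrightarrow{\ -\otimes\tilde c\ }(P\widehat\otimes_AG^\flat)\widehat\otimes_{R^l}P^l\xrightarrow{\ \beta\otimes1\ }L_l\xrightarrow{\ \alpha\ }P. \tag{3}$$
By Proposition 1.3.2, $\mathcal M$ is relatively coherent.

*Step 4: the Ext groups.* Suppose now that $\mathcal M$ is a module, with global sections $M$. By Lemma 1.3.1(3), an element of $\operatorname{Ext}^j_{R^\infty}(M,R^\infty)$ is a morphism $\varphi:P\to R[j]$ in $\mathsf K(R)$. Composing it with (3) shows that, up to the usual signs,
$$\varphi=\beta(-\otimes g),\qquad g=(1\otimes\varphi)(\tilde c).$$
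Here $g$ is a cycle of degree $j$ in $(G^\flat)^\infty$. This complex computes $i^!\mathcal N_2=\mathbb D\mathcal M[-n]$, which is concentrated in degree $n$. For $j\ne n$, the cycle $g$ is therefore a boundary, and $\varphi=0$.

*Step 5: flatness.* Fix finitely many generators of $M$ over $R^\infty$. For $m$ large, the $R^m$-module $W$ that they generate is stable under the $\partial_{t_j}$. It suffices to show that each such $W$ is flat over $A$.

Let $\mathfrak p$ be a prime of $A$, and let $y_1,\dots,y_c$ be regular parameters of $A_{\mathfrak p}$. Since $K$ has characteristic $0$, there are $A_{\mathfrak p}$-linear combinations $\xi_j$ of the $\partial_t$ with $\xi_j(y_{j'})=\delta_{jj'}$.

The $y_j$-power torsion of $W_{\mathfrak p}/(y_1,\dots,y_{j-1})$ is stable under $\xi_j$. By noetherianity it is killed by some $y_j^a$. If $a\geq1$, applying $\xi_j$ shows that it is killed by $ay_j^{a-1}$. So it is zero.

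The Koszul complex now gives $\operatorname{Tor}^A_q(W,A_{\mathfrak p}/\mathfrak pA_{\mathfrak p})=0$ for all $q>0$ and all $\mathfrak p$. As $A$ is noetherian, $W$ is flat. ∎

We turn to the converse. Suppose that $\mathcal S$ is connected, and that $T$ is the divisor of $S$ defined by $h\in\Gamma(\mathcal S,\mathcal O_{\mathcal S})$. Let $\mathcal N$ be an $F$-complex on $\mathcal S$ with $\Lambda_T\mathcal N=0$. Represent it by a finite system $G$ defined from level $l$, and put $J=\operatorname{Hom}_{D_S}(G,D_S)$.

**Lemma 2.3.** *For every power $r\ge p^{l+1}$ of $p$ there is a complex $J_r$ of projective Banach right $D_S^l$-modules, of length bounded independently of $r$, such that:*

1. *some transition map $J^l\to J^{l'}$ factors through $J_r$ up to homotopy;*
2. *$J_r\widehat\otimes_{D_S^l}W$ is acyclic for every bounded complex $W$ of Banach $D^l_S$-modules on which $h^r/p$ has norm less than $1$.*

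*Proof.* Consider Berthelot's ring [Be1, 4.2]
$$D_S^l(r)=\big(A\langle z\rangle/(h^rz-p)\big)\widehat\otimes_AD_S^l .$$
As a right $D_S^l$-module it has the projective resolution
$$\Pi=[\,D_S^l\langle z\rangle\xrightarrow{\ h^rz-p\ }D_S^l\langle z\rangle\,].$$
The terms of $J^l\otimes_{D^l_S}D_S^l(r)$ are summands of finite sums of copies of $D_S^l(r)$. This complex therefore has a projective resolution $J_r$ occupying at most one more degree than $J^l$. Moreover, $J_r$ lies in the thick subcategory of the homotopy category generated by $\Pi$. For $W$ as in (2), the operator $h^rz-p$ is invertible on $W\langle z\rangle$. This proves (2).

The hypothesis on $\mathcal N$ says that $\mathbb D\mathcal N\simeq(\mathbb D\mathcal N)({}^\dagger T)$. In other words,
$$J\longrightarrow\big(J^m\otimes_{D^m_S}D_S^m(p^{m+1})\big)_m$$
is a weak equivalence. The complex $J_r$ maps to the target. By Lemma 1.3.1(2), this map lifts up to homotopy to some $J^{l'}$.

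The natural map $J^l\to J^l\otimes D_S^l(r)$ lifts to $J_r$. By the injectivity in Lemma 1.3.1(2), the composite $J^l\to J_r\to J^{l'}$ is homotopic to the transition map once $l'$ is large. ∎

**Theorem 2.4.** *A relatively coherent $F$-complex $\mathcal M$ is ULA.*

*Proof.* *Step 1: reductions.* By Corollary 1.3.3 we may take $\mathcal S'=\mathcal S$. Given $\mathcal N$ with $\Lambda_T\mathcal N=0$, we must show that
$$\operatorname{Hom}(\mathcal M\boxtimes_{\mathcal S}\mathcal N,\mathcal C[j])=0 \tag{4}$$
for all $j$ and all coherent modules $\mathcal C$ supported over $T$.

The case $T=S$ is trivial. Otherwise, write $T$ as a finite intersection of principal divisors $T_a$. The localization triangles of $\mathbb D\mathcal N$ express $\mathcal N$ as an iterated extension of $F$-complexes, each killed by some $\Lambda_{T_a}$. So we may assume that we are in the situation of Lemma 2.3.

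Let $P$ be a finite system representing $\mathcal M$, also defined from level $l$. Represent $\mathcal C$ by a system of finite $D^m$-modules $C^m$. For $m$ large these are supported over $T$, and so are their lattices. Hence, for each such $m$, the operator $h^r/p$ has norm less than $1$ on $C^m$ when $r$ is large.

For $m'\ge m\ge l$ put
$$W(m,m')=\operatorname{Hom}^{\rm cont}_{D^m}(P^m\widehat\otimes_AD_S^m,\,C^{m'})=\operatorname{Hom}^{\rm cont}_{R^m}(P^m,C^{m'}),$$
where the equality comes from (2). The first expression makes this a complex of Banach $D_S^m$-modules. The second shows that $h$ acts on it through $C^{m'}$.

For a bounded complex $J'$ of projective Banach right $D_S^l$-modules, put
$$H_m(J')=\varinjlim_{m'}H^*\big(J'\widehat\otimes_{D_S^l}W(m,m')\big).$$
These groups form a projective system in $m$. By Lemma 1.3.1(3), the groups in (4) are the graded pieces of $\varprojlim_mH_m(J^l)$.

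*Step 2: a uniform bound.* We claim that for each $a$ there is a level $b_a$ with the following property, for every $J'$ having at most $a$ nonzero terms:

$(*)$ For each $m\ge b_a$ there is $m_1\ge m$ such that every element of $H_{m_1}(J')$ that vanishes in $H_{b_a}(J')$ vanishes in $H_m(J')$.

By Proposition 1.3.2, there is an isomorphism $F\to P$ in $\mathsf K(R)$ with $F$ finite. It is defined at some level $b_1\ge l$. For each $m\ge b_1$, its inverse provides $\nu(m)\ge m$ such that $P^m\to P^{\nu(m)}$ factors through $F^{\nu(m)}$ up to homotopy.

Take first $J'=c_0(I,D_S^l)$, so that $J'\widehat\otimes W=c_0(I,W)$. Put
$$H_F=\varinjlim_{m'}H^*\big(c_0(I,\operatorname{Hom}_{R^{m'}}(F^{m'},C^{m'}))\big).$$
Then the restriction map factors as
$$H_{\nu(m)}(J')\to H_{b_1}(J')\to H_F\to H_m(J'),$$
and the last maps are compatible as $m$ varies. We obtain:

- (i) an element of $H_{\nu(m)}(J')$ that vanishes at level $b_1$ vanishes at level $m$;
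- (ii) the image of $H_{\nu(m)}(J')$ in $H_m(J')$ lifts to every level.

Both properties pass to direct summands, so they hold for every $J'$ with one term. This proves the claim for $a=1$.

Put $b_{a+1}=\nu(b_a)$. If $J'$ has $a+1$ terms, choose a termwise split exact sequence $0\to J''\to J'\to J'''\to0$ in which $J''$ has $a$ terms and $J'''$ has one. Given $m\ge b_{a+1}$, choose $m_1$ as in $(*)$ for $J''$. Let $x\in H_{\nu(m_1)}(J')$ vanish at level $b_{a+1}$.

By (i), the image of $x$ in $H_{m_1}(J''')$ is zero. So at level $m_1$ it comes from some $y\in H_{m_1}(J'')$. At level $\nu(b_a)$, the element $y$ is in the image of the connecting map from $H_{\nu(b_a)}(J''')$. By (ii), we can modify $y$ by an element coming from $H_{m_1}(J''')$ so that it vanishes at level $b_a$. Then $y$, and hence $x$, vanishes at level $m$. This proves the claim.

In particular, $\varprojlim_mH_m(J')\to H_{b_a}(J')$ is injective.

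*Step 3: conclusion.* Let $a$ bound the number of terms of all the $J_r$, and put $b=b_a$. Let $\varphi\in\varprojlim_mH_m(J^l)$. Its component at level $b$ is represented in $J^l\otimes W(b,m')$ for some $m'$.

Since $b$ does not depend on $r$, we may now choose $r$ so that $h^r/p$ has norm less than $1$ on $W(b,m')$. By Lemma 2.3(2), $\varphi$ maps to zero in $H_b(J_r)$. By Step 2, it maps to zero in every $H_m(J_r)$.

For $m\ge l'$ we have $J^l\otimes_{D_S^l}W(m,m')=J^{l'}\otimes_{D_S^{l'}}W(m,m')$. Lemma 2.3(1) then shows that $H_m(J^l)\to H_m(J_r)$ is injective. Hence $\varphi=0$. ∎

Theorems 2.2 and 2.4 prove Theorem I. With Lemma 1.4.2(1) they also give the following.

**Corollary 2.5.** *Direct image by a projective morphism of smooth $\mathcal S$-schemes preserves relatively coherent $F$-complexes.*

## 3. Relative coherence of unipotent isocrystals

Let $\mathcal Z\subset\mathcal X$ be a strict normal crossing divisor relative to $\mathcal S$, possibly empty, and let $\mathcal X^\#$ be the associated log formal scheme. Let $\mathcal E$ be a convergent log-isocrystal with nilpotent residues. We view it as a coherent $\mathcal D^\dagger_{\mathcal X^\#,\mathbf Q}$-module that is locally projective of finite type over $\mathcal O_{\mathcal X,\mathbf Q}$.

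The comparison theorem of [CT, §2.2], with the description of the logarithmic direct image in [Ca2, §§4–5], states that
$$\mathcal E({}^\dagger Z)\simeq\mathcal D_{\mathcal X}\otimes_{\mathcal D^\dagger_{\mathcal X^\#,\mathbf Q}}\mathcal E(\mathcal Z). \tag{5}$$
Moreover, the tensor product may be taken over the logarithmic operators of finite order.

**Proposition 3.1.** *The module $\mathcal E({}^\dagger Z)$ is relatively coherent.*

*Proof.* Work as in 1.2, with $\mathcal Z=V(x_1\cdots x_c)$. Let $O$ and $E'$ be the global sections of $\mathcal O_{\mathcal X,\mathbf Q}$ and $\mathcal E(\mathcal Z)$. Let $\xi$ run through the commuting derivations $\partial_{t_j}$, $x_j\partial_{x_j}$ for $j\le c$, and $\partial_{x_j}$ for $j>c$. Define commuting endomorphisms of $D^\infty\otimes_OE'$ by
$$\theta_\xi(d\otimes y)=d\xi\otimes y-d\otimes\xi y .$$
By (5), the global sections of $\mathcal E({}^\dagger Z)$ form the quotient of $D^\infty\otimes_OE'$ by the images of all the $\theta_\xi$.

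Convergence of $\mathcal E$ gives $|\partial^{[k]}y|\,\eta^{|k|}\to0$ for every $y\in E'$ and $\eta<1$. We can therefore define an $R^\infty$-linear retraction
$$\rho:D^\infty\otimes_OE'\to R^\infty\otimes_OE',\qquad \sum a_k\partial^{[k]}\otimes y\mapsto\sum a_k\otimes\partial^{[k]}y .$$
It kills the images of the $\theta_{\partial_{t_j}}$. Conversely, in one variable we have
$$\partial^{[k]}\otimes y-1\otimes\partial^{[k]}y=\theta_{\partial}\Big(\sum_{a+b=k-1}\frac{a!\,b!}{k!}\,\partial^{[a]}\otimes\partial^{[b]}y\Big),\qquad\Big|\frac{a!\,b!}{k!}\Big|\le k.$$
These identities can be summed against exponentially decreasing coefficients $a_k$. Treating the variables in turn, we see that $\ker\rho$ is the sum of the images of the $\theta_{\partial_{t_j}}$.

The remaining $n$ maps $\theta_\xi$ preserve both $\ker\rho$ and $R^\infty\otimes_OE'$. We obtain a finite presentation
$$(R^\infty\otimes_OE')^n\to R^\infty\otimes_OE'\to\Gamma(\mathcal X,\mathcal E({}^\dagger Z))\to0,$$
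and Proposition 1.3.2 applies. ∎

## 4. General case

**Theorem 4.1.** *Every $F$-complex on $\mathcal X$ is relatively coherent over a dense open subset of $\mathcal S$.*

*Proof.* We may assume that $\mathcal X$ and $\mathcal S$ are affine, and that $S$ is connected with generic point $\eta$. Call an $F$-complex *good* if it satisfies the conclusion. Goodness is stable under cones and direct summands.

We may shrink $\mathcal S$ freely. We may also make a finite extension of the function field of $S$, separable or not. Indeed, after shrinking, such an extension comes from a finite flat surjection $S_1\to S$ with $S_1$ smooth and affine. This morphism lifts to the formal schemes, and Corollary 1.3.3 applies.

We argue by induction on the dimension $d$ of the generic fibre of the support. If that fibre is empty, there is nothing to prove. We may assume that $\mathcal M$ is a module. After a finite extension, we may also assume that the $d$-dimensional components of that fibre, with their reduced structure, are geometrically reduced.

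Let $W$ be the closure of one of these components, and choose $T$ as in 1.1(c). The support of $\mathbf R\Gamma^\dagger_T\mathcal M$ has fewer such components. By a second induction, it suffices to treat $\mathcal M({}^\dagger T)$. So we assume that $\mathcal M$ is associated with an $F$-isocrystal $E$ on $W\setminus T$, overconvergent along $T$.

By Kedlaya's semistable reduction theorem [Ke2], there is a projective, generically étale alteration $W'\to W$ such that $W'$ is smooth, the inverse image of $T$ has strict normal crossings, and the inverse image of $E$ extends to a convergent log-isocrystal with nilpotent residues.

The variety $W'_\eta$ is geometrically reduced, but need not be smooth over $\eta$. Apply de Jong's theorem [dJ, 4.1] to it over the perfect closure of the function field of $S$, and spread out. After a finite radicial extension and shrinking of the base, we obtain a projective, generically étale alteration $a:W''\to W$ with the following properties:

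- $W''$ is smooth over $S$;
- $a^{-1}(T)$ is a strict normal crossing divisor relative to $S$;
- $a^*E$ extends to a convergent log-isocrystal with nilpotent residues.

The last property holds by pullback from $W'$.

Embed $W''$ in the special fibre of $\mathcal P=\widehat{\mathbf P}^N\times\mathcal X$, and let $q:\mathcal P\to\mathcal X$ be the projection. Let $\mathcal M''$ be the $F$-module on $\mathcal P$ associated with $a^*E$.

Locally on $\mathcal P$, the variety $W''$ lifts to a closed formal subscheme smooth over $\mathcal S$, and $a^{-1}(T)$ lifts to a relative strict normal crossing divisor in it. There, $\mathcal M''$ is the direct image by the closed immersion of a module as in Proposition 3.1. Two applications of Corollary 2.5 show that $\mathcal M''$, and then $q_+\mathcal M''$, are relatively coherent.

Choose a divisor $T'\supset T$, not containing $W$, outside which $a$ is finite étale. The trace map makes $\mathcal M({}^\dagger T')$ a direct summand of $(q_+\mathcal M'')({}^\dagger T')$ ([CT, §2.3], [AC, §1.3]). The complexes $\mathbf R\Gamma^\dagger_{T'}q_+\mathcal M''$ and $\mathbf R\Gamma^\dagger_{T'}\mathcal M$ are supported in $W\cap T'$, so they are good by induction. Hence $(q_+\mathcal M'')({}^\dagger T')$ is good, then so is $\mathcal M({}^\dagger T')$, and finally so is $\mathcal M$. ∎

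Theorem II follows from Theorems 4.1 and I.

## 5. On families of curves

**Proposition 5.1.** *Let $f$ be projective, and let $\mathcal M$ be an $F$-complex that is relatively coherent outside a closed subset finite over $S$. Then $\mathcal M$ is relatively coherent if and only if $f_+\mathcal M$ has $\mathcal O_{\mathcal S,\mathbf Q}$-coherent cohomology.*

*Proof.* For the identity of $\mathcal S$, relative coherence means $\mathcal O_{\mathcal S,\mathbf Q}$-coherence of the cohomology. By Theorems 2.2 and 2.4, the assertion is therefore Lemma 1.4.2. ∎

*Proof of Theorem III.* The module $\mathcal M$ is an $F$-module by 1.1(c). It is relatively coherent on $U$, by Proposition 3.1 with the empty divisor. Assertion (1) follows from Proposition 5.1 and Theorem I.

For (2), we may assume that $S$ is connected and that $Z$ is nonempty. The fibre of $f_+\mathcal M$ at a closed point $s$ is the rigid cohomology of $E|_{U_s}$, up to a shift. The Grothendieck–Ogg–Shafarevich formula [Ke1, §4] reads
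$$\chi(U_s,E)=\operatorname{rk}(E)\,\chi(U_s)-\operatorname{Sw}(E|_{U_s}),$$
where $\operatorname{Sw}$ is the sum of the Swan conductors at the geometric points of $Z_s$. If $f_+\mathcal M$ has $\mathcal O_{\mathcal S,\mathbf Q}$-coherent cohomology, its cohomology sheaves are locally projective, so the left side is constant. Since $Z$ is étale over $S$, the number $\chi(U_s)$ is constant too. Hence so is the conductor.

For the converse we use Lazda's theorem [La]. It concerns a relative curve with a smooth compactification whose boundary is étale over the base. It states that the compactly supported direct images of an overconvergent $F$-isocrystal with constant total Swan conductor are overconvergent $F$-isocrystals. Apply it to $E^\vee$, dualize, and restrict to $\mathcal S$. We find that $f_+\mathcal M$ has $\mathcal O_{\mathcal S,\mathbf Q}$-coherent cohomology, and (1) concludes. ∎

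**Example 5.2.** The base must in general be shrunk in Theorem II. Take $\mathcal S=\widehat{\mathbf A}^1$ with coordinate $t$, $\mathcal X=\widehat{\mathbf P}^1\times\mathcal S$ and $Z=\{x=\infty\}$. Let $E$ be the direct image of the constant $F$-isocrystal by the étale cover $y^p-y=tx$. Its Swan conductor is $p-1$ for $t\ne0$, and $0$ for $t=0$. The associated module is holonomic on $\mathcal X$ and on every fibre. By Theorem III, it is not coherent over $\mathcal D^\dagger_{\mathcal X/\mathcal S,\mathbf Q}$ above any neighbourhood of $t=0$.

## References

[AC] T. Abe, D. Caro, *Theory of weights in $p$-adic cohomology*, Amer. J. Math. 140 (2018).

[Be1] P. Berthelot, *$\mathcal D$-modules arithmétiques I. Opérateurs différentiels de niveau fini*, Ann. Sci. École Norm. Sup. 29 (1996).

[Be2] P. Berthelot, *$\mathcal D$-modules arithmétiques II. Descente par Frobenius*, Mém. Soc. Math. France 81 (2000).

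[Be3] P. Berthelot, *Introduction à la théorie arithmétique des $\mathcal D$-modules*, Astérisque 279 (2002).

[Ca1] D. Caro, *Fonctions $L$ associées aux $\mathcal D$-modules arithmétiques. Cas des courbes*, Compos. Math. 142 (2006).

[Ca2] D. Caro, *Log-isocristaux surconvergents et holonomie*, Compos. Math. 145 (2009).

[Ca3] D. Caro, *$\mathcal D$-modules arithmétiques surholonomes*, Ann. Sci. École Norm. Sup. 42 (2009).

[Ca4] D. Caro, *Stabilité de l'holonomie sur les variétés quasi-projectives*, Compos. Math. 147 (2011).

[Ca5] D. Caro, *Arithmetic $\mathcal D$-modules over Laurent series fields: the relative case*, arXiv:2608.21015.

[CT] D. Caro, N. Tsuzuki, *Overholonomicity of overconvergent $F$-isocrystals over smooth varieties*, Ann. of Math. 176 (2012).

[De] P. Deligne, *Théorèmes de finitude en cohomologie $\ell$-adique*, with an appendix by L. Illusie, in SGA 4½, Lecture Notes in Math. 569 (1977).

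[dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996).

[HS] D. Hansen, P. Scholze, *Relative perversity*, Comm. Amer. Math. Soc. 3 (2023).

[Ke1] K. S. Kedlaya, *Fourier transforms and $p$-adic "Weil II"*, Compos. Math. 142 (2006).

[Ke2] K. S. Kedlaya, *Semistable reduction for overconvergent $F$-isocrystals, IV*, Compos. Math. 147 (2011).

[Ki] R. Kiehl, *Der Endlichkeitssatz für eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie*, Invent. Math. 2 (1967).

[La] C. Lazda, *Local acyclicity in $p$-adic cohomology*, Doc. Math. 26 (2021); arXiv:1808.00280.

[Li] Y. Liu, *Overholonomicity of overconvergent $F$-isocrystals over Laurent series fields*, arXiv:2611.08193.

[LZ] Q. Lu, W. Zheng, *Categorical traces and a relative Lefschetz–Verdier formula*, Forum Math. Sigma 10 (2022).

[NT] C. Noot-Huyghe, F. Trihan, *Sur l'holonomie de $\mathcal D$-modules arithmétiques associés à des $F$-isocristaux surconvergents sur des courbes lisses*, arXiv:0705.0416.

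[Ra] S. Raskin, *Chiral principal series categories I: finite dimensional calculations*, Adv. Math. 388 (2021).

[Vi] A. Virrion, *Dualité locale et holonomie pour les $\mathcal D$-modules arithmétiques*, Bull. Soc. Math. France 128 (2000).

[XZ] D. Xu, X. Zhu, *Bessel $F$-isocrystals for reductive groups*, Invent. Math. 227 (2022); arXiv:1910.13391.
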